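\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\IB}{\mathbb{B}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\BO}{\mathcal{O}}
\newcommand{\mfu}{\mathfrak{u}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}

\title{The Optimal Size and Depth of Hazard-Free Transducers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hazard-free circuit produces a stable output whenever the stable part of its input determines that output. Bund, Lenzen, and Medina (ITCS'22, TC'25) showed that a binary transducer with $s$ states, reading $n$ symbols, has a hazard-free circuit of size $\BO(8^sn)$ and depth $\BO(s\log n)$. Ordinary circuits need only size $s^{\BO(1)}n$ and depth $\BO(\log s\log n)$. How much of this gap is inherent?

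We determine the trade-off between size and depth for all $n\ge 2^s$. The optimal worst-case depth is $\Theta(s\log n)$. For every depth bound $D$ above a constant multiple of $s\log n$, the optimal worst-case size is $(2^s+4^s/D)\,n$, up to a factor $2^{o(s)}$. Thus the right base is $4$ at optimal depth for $n=2^s$, and it is $2$ at unrestricted depth. If only a fixed number $k$ of input bits may be unstable, we reduce the size from $\BO(s^{3\cdot 2^k}n)$ to $s^{2+o(1)}n$.
\end{abstract}

\section{Introduction}

A signal that crosses a clock domain or is sampled during a transition need not represent either Boolean value. Kleene's logic models this by extending $\IB=\{0,1\}$ to $\IT=\{0,\mfu,1\}$, where $\mfu$ is \emph{unstable}. Under the order $0<\mfu<1$, the gates $\wedge$ and $\vee$ compute minimum and maximum, and $\neg$ reverses the order. Our circuits use these gates, with fan-in at most two, and the constants $0$ and $1$. Their size is the number of gates. Logarithms are binary, and $[q]=\{1,\dots,q\}$.

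\subsection{Hazards and Hazard-free Circuits}

A \emph{resolution} of a ternary string replaces each $\mfu$ by $0$ or $1$.

\begin{definition}[Hazard-free Circuits]
The \emph{hazard-free extension} $f_\mfu$ of a Boolean function $f$ maps a ternary string to $c\in\IB$ if $f$ equals $c$ on all its resolutions, and to $\mfu$ otherwise. Multiple outputs are treated bit by bit. A circuit for $f$ is \emph{$k$-bit hazard-free} if it computes $f_\mfu$ on all inputs with at most $k$ unstable bits. It is \emph{hazard-free} if it does so on all inputs.
\end{definition}

Every circuit for $f$ outputs $\mfu$ wherever $f_\mfu$ does. Hence only the stable values of $f_\mfu$ need to be checked.

\subsection{Transducers}

\begin{definition}[Mealy Machine]
A Mealy machine $T$ has a set $S$ of $s\ge2$ states, a starting state $s_0$, a transition function $\delta\colon S\times\IB^\ell\to S$, and an output function $o\colon S\times\IB^\ell\to\IB^m$. We extend $\delta$ to words. The \emph{transcription function} $\tau_{T,n}$ maps $x_1\dots x_n$ to the word whose $i$-th symbol is $o(\delta(s_0,x_1\dots x_{i-1}),x_i)$. The machine is \emph{binary} if $\ell=m=1$.
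\end{definition}

Put $\kappa=\sum_{i\le\min\{s,2^k\}}\binom si$ and $\lambda=\min\{m,2^{s2^\ell}\}$. The main theorem of Bund, Lenzen, and Medina~\cite{BLM} provides a $k$-bit hazard-free circuit for $\tau_{T,n}$ of
\begin{equation}\label{eq:old}
\text{size }\ \BO\big((\kappa^3+(2^\ell/\ell)\kappa^2+2^\ell\kappa\lambda)n\big)\quad\text{and depth }\ \BO(\log\kappa\log n+\ell).
\end{equation}
Full hazard-freeness corresponds to $\kappa=2^s$. The dependence on $n$ is optimal. We ask:
\begin{quote}
\emph{How must size and depth depend on the number of states?}
\end{quote}

\subsection{Our Contribution}

We first give a smaller construction, with a parameter that trades depth for size.

\begin{theorem}\label{thm:upper}
For every Mealy machine $T$, every $k$, and every $b\in[n]$, there is a $k$-bit hazard-free circuit for $\tau_{T,n}$ of
\begin{align*}
\text{size}\quad&\BO\big((s\kappa^2/b+2^\ell s\kappa+\lambda(\kappa+2^\ell sb))\,n\big)\\
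\text{and depth}\quad&\BO(\log\kappa\log n+b\ell).
\end{align*}
For $b=1$, the factors $2^\ell$ can be replaced by $2^\ell/\ell$. For $2^k\ge s$, the circuit is hazard-free, and the term involving $\lambda$ can be replaced by $2^\ell\lambda$.
\end{theorem}

Since $s<\kappa$, the case $b=1$ already improves on~\eqref{eq:old}. Our main result shows that for full hazard-freeness the entire trade-off is essentially optimal.

\begin{theorem}\label{thm:lower}
There is a constant $C$ such that, for every sufficiently large $s$, an explicit binary Mealy machine $T_s$ with $s$ states has the following property. Every hazard-free circuit for $\tau_{T_s,n}$ of size $Z$ and depth $D$ satisfies
\begin{enumerate}[(a)]
\item $Z\ge n\min\{n,2^s\}/s^C$, if $n\ge s^C$;
\item $D\ge (s\log n)/C$, if $n\ge s^C$;
\item $ZD\ge 4^sn/2^{C\sqrt{s\log s}}$, if $n\ge 2^s$.
\end{enumerate}
\end{theorem}

Choosing $b=\Theta(\min\{n,D\})$ in Theorem~\ref{thm:upper} gives the following.

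\begin{corollary}\label{cor:main}
Let $s$ be large and $n\ge2^s$. In the worst case over binary $s$-state machines, the least depth of a hazard-free circuit for $\tau_{T,n}$ is $\Theta(s\log n)$. For $D\ge C's\log n$, where $C'$ is an absolute constant, the least size at depth at most $D$ lies between
\[
2^{-\BO(\sqrt{s\log s})}\Big(2^s+\frac{4^s}{D}\Big)n
\qquad\text{and}\qquad
\BO(s)\Big(2^s+\frac{4^s}{D}\Big)n .
\]
\end{corollary}

In particular, consider a size bound $\BO(c^sn)$ at depth $\BO(s\log n)$ that is valid for all $n\ge 2^s$. The value $c=8$ from~\cite{BLM} can be lowered to $4$, and no further. Without a depth restriction, part~(a) is tight up to a polynomial in $s$ throughout its range, because size $\BO(sn^2)$ is also attainable (Section~\ref{sec:upper}).

For bounded $k$, we remove $k$ from the exponent of $s$ and from the coefficient of $\log n$.

\begin{theorem}\label{thm:k}
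For every Mealy machine $T$ and every $k$, there is a $k$-bit hazard-free circuit for $\tau_{T,n}$ of
\[
\text{size }\ \BO\big(2^\ell\lambda s^2\omega^{2^{k+1}}n\big)\quad\text{and depth }\ \BO(\log s\log n+\ell)+\BO_{k,s}(1),
\]
where $\omega=\BO(4^k\log s)$ and the last term depends only on $k$ and $s$.
\end{theorem}

The idea behind Theorem~\ref{thm:lower} is that an unstable input symbol has two meanings. It acts as a conjunction when the output must be a stable $1$, and as a disjunction when the output must be a stable $0$. A hazard-free circuit has to respect both. It can therefore be made to evaluate any monotone program with about $s$ one-bit registers, although the machine itself stores only $\log s$ bits.

\paragraph{Organization of this article.}
Section~\ref{sec:related} reviews earlier work, and Section~\ref{sec:upper} proves Theorem~\ref{thm:upper}. Section~\ref{sec:programs} connects transducers to monotone programs. Sections~\ref{sec:ab} and~\ref{sec:c} derive Theorem~\ref{thm:lower} from this connection. Section~\ref{sec:k} proves Theorem~\ref{thm:k}.

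\section{Related Work}\label{sec:related}

\paragraph{Complexity of Hazard-free Circuits.}
Ikenmeyer et al.~\cite{IKL} bound hazard-free complexity from below by the monotone complexity of hazard derivatives; see also Jukna~\cite{Jukna}. For a binary transducer these derivatives are reachability problems in a layered graph of width $s$. They can be computed in size $\BO(sn)$, and also in depth $\BO(\log s\log n)$, so this method cannot prove Theorem~\ref{thm:lower}. Lower bounds beyond derivatives were obtained for formulas in~\cite{IKS,LS}.

\paragraph{Transducers.}
Ladner and Fischer~\cite{LF} implement transducers by parallel prefix computation. Hazard-free versions have been applied to sorting~\cite{sort} and addition~\cite{add}. To our knowledge, \eqref{eq:old} is the best previous general bound of linear size and logarithmic depth, and no lower bound exponential in $s$ was known. We keep the central idea of~\cite{BLM}, which is to record membership of the state in subsets of $S$. We also use the classical replacement of decision-diagram nodes by hazard-free multiplexers, cf.~\cite{LD,Jukna}.

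\paragraph{Monotone Lower Bounds.}
Part~(a) of Theorem~\ref{thm:lower} uses the Boolean sums of Nechiporuk and Mehlhorn~\cite{Nech,Mehl}. Part~(b) uses the fork game~\cite{GS} and Razborov's rank method~\cite{Raz}, in the form developed in~\cite{PR,dR} for lifting and reversible pebbling. A pebbling bound similar to Lemma~\ref{lem:pebble} appears in~\cite{CLNV}. Our hard functions are relatives of those in~\cite{RM}.

Part~(c) borrows the removal of exceptional inputs from dag-like lifting~\cite{GGKS}, and the use of sunflower-type statements from~\cite{LMMPZ}. Strong size-depth trade-offs for monotone circuits are known~\cite{GMRS,dRF}. We need the exact constant in the exponent as a function of the number of registers, together with the factor $n/D$, and give a direct argument for this.

\section{A Smaller Parallel Prefix Construction}\label{sec:upper}

The encoding of~\cite{BLM} has an entry for each pair of subsets of $S$. We keep only the entries whose first subset is a singleton, and change the way encodings are composed.

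Fix a family $\cF$ of subsets of $S$. The \emph{table} of a word $x$ has, for each $p\in S$ and $A\in\cF$, a bit indicating whether $\delta(p,x)\in A$. For $c\in\IB$, a wire intended to compute $g$ is \emph{$c$-complete} on a ternary input if it carries $c$ whenever $g_\mfu$ equals $c$ there.

\begin{definition}[Selector]
A \emph{selector} for $\cF$ is a circuit with inputs $(e_A)_{A\in\cF}$ and $(v_p)_{p\in S}$ such that, for every nonempty $R\subseteq S$ with $|R|\le2^k$:
\begin{enumerate}[(i)]
\item it outputs $1$ if $v_p=1$ for all $p\in R$ and $e_A=1$ for all $A\supseteq R$;
\item it outputs $0$ if $v_p=0$ for all $p\in R$ and $e_A=0$ for all $A$ disjoint from $R$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:sel}
The family of all sets of at most $2^k$ states has a selector of size $\BO(\kappa)$ and depth $\BO(\log\kappa)$.
\end{lemma}
\begin{proof}
Take $\bigvee_{A\ne\emptyset}\big(e_A\wedge\bigwedge_{p\in A}v_p\big)$, computing each conjunction from those of the two halves of $A$. In case~(i), the term $A=R$ is $1$. In case~(ii), each $A$ either meets $R$ or has $e_A=0$, so every term is $0$.
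\end{proof}

\begin{lemma}\label{lem:compose}
Let $(g_p)_{p\in S}$ be Boolean functions, let $p_0\in S$, and put $g(xx')=g_{\delta(p_0,x)}(x')$. Feed a selector with row $p_0$ of the table of $x$ and with wires for the $g_p(x')$. If these wires are $c$-complete on an input with at most $k$ unstable bits, then the selector's output is $c$-complete for $g$.
\end{lemma}
\begin{proof}
Let $R$ be the set of states reached from $p_0$ by resolutions of $x$, so $|R|\le2^k$. The words $x$ and $x'$ resolve independently. Hence $g_\mfu(xx')=c$ implies $(g_p)_\mfu(x')=c$ for all $p\in R$, and the definition of a selector applies.
\end{proof}

In particular, $s|\cF|$ selectors \emph{compose} the tables of $x$ and $x'$ into the table of $xx'$.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
There is a hazard-free multiplexer with $\ell$ select bits, size $\BO(2^\ell)$, and depth $\BO(\ell)$~\cite{IKL,BLM}. Given wires for functions $g_p(x')$, we obtain wires for all functions $g_{\delta(p,\sigma)}(x')$ of $\sigma x'$ by using $s$ multiplexers with select input $\sigma$. This \emph{backward step} preserves completeness, again because $\sigma$ and $x'$ resolve independently. Cut the input into blocks of at most $b$ symbols and proceed as follows.

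\emph{Step 1.} Compute the table of each block. For each $A$, start from the indicator vector of $A$ and take backward steps through the block. This has total size $\BO(2^\ell s\kappa n)$ and depth $\BO(b\ell)$.

\emph{Step 2.} Compute the tables of all prefixes that end at block boundaries. The network of~\cite{LF} uses $\BO(n/b)$ compositions of adjacent intervals in $\BO(\log n)$ layers. Each has size $\BO(s\kappa^2)$ and depth $\BO(\log\kappa)$.

\emph{Step 3.} For position $i$ and output bit $j$, compute $o(p,x_i)_j$ for all $p$ by multiplexers. Take backward steps to the beginning of the block, and apply a selector to row $s_0$ of the preceding prefix. This has size $\BO(2^\ell sb+\kappa)$ and depth $\BO(b\ell+\log\kappa)$. At most $\lambda$ of the output bits at a position are distinct functions.

Lemma~\ref{lem:compose} gives correctness, for arbitrarily many unstable bits if $2^k\ge s$. For $b=1$, the multiplexers compute fixed functions of $\ell$ bits. These have hazard-free circuits of size $\BO(2^\ell/\ell)$ and depth $\BO(\ell)$~\cite{Jukna,BLM}.

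If $2^k\ge s$, we may replace Step~3 by moving row $s_0$ forward through each block. A multiplexer controlled by $x_i$ chooses the new entry $A$ among the old entries $\{p:\delta(p,\sigma)\in A\}$. As in~\cite{BLM}, another chooses output bit $j$ among the entries $\{p:o(p,\sigma)_j=1\}$. This costs $\BO(2^\ell(\kappa+\lambda))$ per symbol.
\end{proof}

Taking backward steps all the way to the first symbol needs no tables. For binary machines it gives hazard-free circuits of size $\BO(sn^2)$.

\section{Transducers Evaluate Monotone Programs}\label{sec:programs}

\begin{definition}[The Machine $T_s$]
The states are $[s]$, the starting state is $4$, and
\begin{gather*}
\delta(1,0)=1,\qquad\delta(1,1)=3,\qquad\delta(s,0)=3,\qquad\delta(s,1)=2,\\
\delta(2,\sigma)=1,\qquad \delta(p,\sigma)=p+1\quad(3\le p<s).
\end{gather*}
The output $o(p,\sigma)$ is $1$ exactly if $p\in F=\{6,7,\dots,7+\lfloor(s-7)/2\rfloor\}$.
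\end{definition}

A \emph{monotone program} is a sequence of instructions on $s-7$ one-bit registers. Each instruction overwrites a register with a constant, an input variable, or the $\wedge$ or $\vee$ of two registers. A \emph{name} is an initial content with exactly $\lfloor(s-7)/2\rfloor$ ones. Started from name $a$, the program leaves a monotone function $f_a$ of its variables in the first register.

\begin{lemma}\label{lem:embed}
Fix a monotone program with $I$ instructions and a set of $M$ names. There is an $n_0=\BO(s^2(I+M))$ such that the following holds for all $n\ge n_0$. If $\tau_{T_s,n}$ has a hazard-free circuit of size $Z$ and depth $D$, then the $M$ functions $f_a$ have a joint monotone circuit of size at most $4Zn_0/n$ and depth at most $D$.
\end{lemma}

\begin{proof}
\emph{Registers.} Let a letter $\sigma$ act on $v\in\IB^s$ by $(\Phi_\sigma v)_p=v_{\delta(p,\sigma)}$, that is,
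\[
\Phi_0v=(v_1,v_1,v_4,\dots,v_s,v_3),\qquad \Phi_1v=(v_3,v_1,v_4,\dots,v_s,v_2).
\]
Output $i$ of the machine is entry $4$ of $\Phi_{x_1}\cdots\Phi_{x_{i-1}}\mathbf 1_F$. It thus starts from $\mathbf 1_F$ and executes the letters from $x_{i-1}$ down to $x_1$. We list letters in this order of execution.

Consider rounds of $2(s-2)$ letters, applied to vectors with $v_1=v_2$. Our rounds end in $0$, which restores this equality. The all-zero round does nothing. A round whose only $1$ is its $j$-th letter, $j\le s-2$, swaps registers $1$ and $j+2$. The round $110\dots0$ maps $(v_1,v_3,v_4)$ to $(v_4,v_1,v_1)$. Followed by a swap of $1$ and $4$, it copies register $1$ to register $3$. Hence any swap or copy among registers $1,3,\dots,s$ takes $\BO(s)$ letters.

For $i,j_0,j_1\ge4$, copy $j_0$ to $3$ and $j_1$ to $1$, run the round $\sigma0\dots0$, and copy $3$ to $i$. On registers $4,\dots,s$, the sole effect is $v_i:=v_{j_\sigma}$. We call $\sigma$ a \emph{choice letter}.

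\emph{Layout.} Registers $8,\dots,s$ are those of the program. Registers $5$ and $6$ hold the constants $0$ and $1$. Append to the program the instructions
\[
v_8:=v_8\wedge v_7,\qquad v_4:=v_4\vee v_8,\qquad v_7:=0 .
\]
Represent an $\wedge$ or $\vee$ instruction by a choice between its operands, a variable by a choice between registers $5$ and $6$, and a constant by a copy.

A \emph{section} consists of $M$ permutations of the program's registers, followed by the program. Choose the permutations, starting from the last, so that executing the $j$-th through the last one on $\mathbf 1_F$ produces the $j$-th name. Let $n_0$ be one more than the length of a section. Place $\lfloor n/n_0\rfloor$ sections on disjoint sets of variables at the beginning of the input, and pad with zeros.

Suppose that each choice is replaced by the instruction it represents. Then the output that starts at the $j$-th permutation of a section computes $f_a$ for the $j$-th name $a$, on the variables of that section. Indeed, the result is stored in register $4$, and $v_7=0$ protects it in all sections executed afterwards. Call this the \emph{ideal execution}.

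\emph{Substitution.} By De Morgan's laws, the given circuit becomes a monotone circuit $C^+$ in the literals $x_i,\bar x_i$, of size at most $2Z$ and depth at most $D$. If the original outputs $1$ on a ternary word, so does $C^+$ when both literals of each unstable letter are set to $0$. If it outputs $0$, so does $C^+$ when these literals are set to $1$.

Hard-wire all fixed letters. For a choice letter, substitute for $(x_i,\bar x_i)$
\[
(0,0)\ \text{ at an $\wedge$},\qquad (1,1)\ \text{ at an $\vee$},\qquad (z,0)\ \text{ at a variable $z$}.
\]
Fix values of the variables and one of the designated outputs. Suppose its ideal execution yields $1$. Form a ternary word as follows. At an $\wedge$, put $\mfu$. At an $\vee$, choose an operand of maximum value in the ideal execution. At a variable $z$, put $1$ if $z=1$ and $\mfu$ otherwise. By induction, under every resolution, registers $4,\dots,s$ are at least their ideal values after each instruction. By hazard-freeness the circuit outputs $1$ on this word. The substituted literals dominate those obtained by zeroing its unstable letters, so the substituted circuit outputs $1$ too.

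If the ideal execution yields $0$, put $\mfu$ at each $\vee$ and choose an operand of minimum value at each $\wedge$. At a variable $z$, put $0$ if $z=0$ and $\mfu$ otherwise. The same argument with inequalities reversed gives output $0$. So the substituted circuit computes all the $f_a$ in every section.

\emph{Separating the sections.} We use the argument of Galbiati and Fischer~\cite{GF}. Replace gates computing constants by these constants, and take the first gate that depends on variables of two sections. Its children are nonconstant and belong to different sections. If it is an $\wedge$, it vanishes whenever all variables outside any one section are $0$. Replace it by $0$. This cannot increase an output, and it leaves an output unchanged when the other sections' variables are $0$. By monotonicity, all outputs stay correct. Dually, an $\vee$ can be replaced by $1$. After repeating this, each gate belongs to one section, and some section has at most $2Z/\lfloor n/n_0\rfloor$ gates.
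\end{proof}

\section{Lower Bounds on Size and on Depth}\label{sec:ab}

Gates and inputs are called \emph{nodes}. We repeatedly use the descent of Karchmer and Wigderson~\cite{KW}: if a monotone gate is $1$ on $u$ and $0$ on $u'$, then so is one of its children. The child can be chosen knowing only $u$ at an $\vee$, and knowing only $u'$ at an $\wedge$.

\subsection{Size}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
Reserve $\BO(\log s)$ registers as scratch space, leaving an even number $r$ of registers. Take $M\le\binom r{r/2}$ vectors in $\IB^r$ of weight $r/2$, and pad them to names. Let $\theta$ be the power of two in $[4s,8s)$, and assume $M\ge16\theta$.

Choose $\theta$ independent random affine maps $\mathbb F_2^r\to\mathbb F_2^{\log\theta}$, and let $h(a)=1$ if none vanishes at $a$. Then $\Pr[h(a)=1]\ge1/4$. By pairwise independence and inclusion-exclusion, a single map vanishes on at least one of $\theta$ given vectors with probability at least $1/2$. So $h$ is $1$ on all of them with probability at most $2^{-\theta}$.

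Take independent copies $h_1,\dots,h_M$. The matrix $(h_j(a))$ has at least $M^2/8$ ones with probability at least $1/8$. It has an all-one $\theta\times\theta$ submatrix with probability at most $M^{2\theta}2^{-\theta^2}<1/8$. Fix an outcome with that many ones and no such submatrix, and let
\[
f_a(z)=\bigvee_{j:\,h_j(a)=1}z_j .
\]

Each $h_j$ has a formula of depth $\BO(\log s)$. As in~\cite{Berk}, replace a negated bit of $a$ by the test that at least $r/2$ of the other bits are $1$. Threshold functions have monotone formulas of logarithmic depth~\cite{Val}. So $h_j(a)$ can be evaluated with $s^{\BO(1)}$ instructions in the scratch space, and Lemma~\ref{lem:embed} applies with $n_0\le Ms^{c}$ for a constant $c$.

Consider a monotone circuit for the $f_a$. Let $u_j$ be the $j$-th unit vector and $u'_a=(1-h_j(a))_j$. For a node $g$, put $J_g=\{j:g(u_j)=1\}$ and $I_g=\{a:g(u'_a)=0\}$. By monotonicity, $I_g\times J_g$ is an all-one submatrix.

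At least $M^2/16$ ones $(a,j)$ lie in rows with at least $\theta$ ones. For each of them, descend from $f_a$ with the pair $(u_j,u'_a)$. We pass a wire from a gate $g$ with $|J_g|\ge\theta$ to a child $g'$ with $|J_{g'}|<\theta$. Then $|I_g|<\theta$ and $(a,j)\in I_g\times J_{g'}$, so this wire serves fewer than $\theta^2$ pairs. The circuit therefore has at least $M^2/(32\theta^2)$ gates.

Lemma~\ref{lem:embed} gives $Z\ge nM/s^{\BO(1)}$. Choose $M=\min\{\binom r{r/2},\lfloor n/s^c\rfloor\}$.
\end{proof}

\subsection{Path Functions}\label{sec:path}

Parts~(b) and~(c) use the same functions with different parameters. Let $e$ be even, $q=\binom e{e/2}$, and $L\ge2w\ge2$. Identify $[q]$ with the vectors of weight $e/2$ in $\IB^e$. There is a variable $z_{t,i,i',j}$ for each $w<t\le L$ and $i,i',j\in[q]$. For $a\in[q]^w$, define $c_t=a_t$ for $t\le w$, and then, with bitwise order and disjunction,
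\[
c_t=\bigvee\{\,j:\ z_{t,i,i',j}=1\text{ for some }i\le c_{t-w},\ i'\le c_{t-1}\,\}.
\]
The \emph{path function} $f_a$ is $1$ if $c_L\ne0$. One program with $(w+1)e+2$ registers and $\BO(Lq^3e)$ instructions computes all of them, with $a$ padded to a name. If $(w+1)e+2\le s-7$ and we use at most $L$ names, Lemma~\ref{lem:embed} applies with
\begin{equation}\label{eq:n0}
n_0=\BO(s^3q^3L).
\end{equation}

For $x,y\in[q]^L$ and $w<h\le L$, define two inputs.
\begin{itemize}
\item $\alpha(x)$ sets exactly the variables $z_{t,x_{t-w},x_{t-1},x_t}$ to $1$.
\item $\beta(y,h)$ sets $z_{t,y_{t-w},y_{t-1},j}$ to $0$ if $t<h$ and $j\ne y_t$, or if $t=h$. All other variables are $1$.
\end{itemize}
Since $[q]$ is an antichain, $f_a(\alpha(x))=1$ exactly if $x$ begins with $a$. If $y$ begins with $a$, then $f_a(\beta(y,h))=0$, because $c_t=y_t$ for $t<h$ and $c_t=0$ from $h$ on.

A \emph{conflict} of $x$ with $(y,h)$ is a position $t\in(w,h]$ such that $x$ and $y$ agree at $t-w$ and $t-1$, and either $x_t\ne y_t$ or $t=h$. Conflicts are precisely the positions of variables that are $1$ in $\alpha(x)$ and $0$ in $\beta(y,h)$. Thus, \emph{if a node is $1$ on $\alpha(x)$ and $0$ on $\beta(y,h)$, there is a conflict.}

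The \emph{closure rule} adds $t$ to a set of positions that contains $t-1$ and $t-w$. A \emph{frontier} is a set of $w$ consecutive positions.

\begin{observation}\label{obs:closure}
Let $A$ arise from $j$ initial positions by some applications of the closure rule. Every maximal interval in $A$ begins with an initial position, so $|A|\le(w-1)j$ if $A$ contains no frontier. For $t\in A$, the \emph{chain} $t,t-w,t-2w,\dots$ stays in $A$ until it meets an initial position. In particular, a frontier requires $w$ initial positions.
\end{observation}

\subsection{Depth}

Put permanent pebbles on $1,\dots,w$; these are not counted. A move places or removes a pebble on some $t\in(w,L)$, provided that $t-1$ and $t-w$ carry pebbles. For $w=1$ this is reversible pebbling of a path, where $p$ pebbles cannot reach beyond the first $2^p-1$ non-permanent vertices~\cite{LTV}.

\begin{lemma}\label{lem:pebble}
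Let $w\ge2$, $j\ge3$, and $L=3w^3j\,2^j$. No sequence of moves with at most $wj/4$ pebbles reaches a configuration with pebbles on both $L-1$ and $L-w$.
\end{lemma}
\begin{proof}
Cut $[L]$ into $2^j$ blocks of length $3w^3j$. A \emph{target} is a frontier or the position $L$. Call $i<2^j$ \emph{active} if the closure of the pebbles in blocks $i$ and $i+1$ contains a target within these blocks.

Suppose that the closure of at most $wj$ pebbles contains a target, and take the target that ends first. By Observation~\ref{obs:closure}, the closure has at most $w^2j$ elements up to its end. Each application of the rule looks back at most $w$ positions. So this target is generated by the pebbles within one block length of its end.

Index $1$ is always active. Suppose a move at $t$ changes the status of $i\ge2$. A move does not change the closure of a set containing $t-1$ and $t-w$. Hence $t$ is among the first $w$ positions of block $i$, and no other index changes status. Moreover, the pebbles in blocks $i-1,i,i+1$ generate a target in these blocks both before and after the move. By the previous paragraph, $i-1$ or $i$ is active at both times. Therefore $i-1$ is active.

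The active indices thus form a reversible pebbling of a path. Its last vertex is active once $L-1$ and $L-w$ are pebbled. So at some time $j$ indices other than $1$ are active. All but the last index need $w$ pebbles in their two blocks. This requires at least $(j-1)w/2>wj/4$ pebbles.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
We use a single $a$, and $h=L$. By descent, a monotone circuit of depth $D$ for $f_a$ gives a $D$-bit protocol that finds a conflict, where one player holds $x$, the other holds $y$, and both strings begin with $a$.

Suppose first that $n\ge2^{s/100}$. Take $w=1$, $e=2\lfloor s/2000\rfloor$, and $L=\lfloor\sqrt n\rfloor$. Then $n_0\le n$ by~\eqref{eq:n0}. Finding a conflict is the fork game, which needs $\Omega(\log q\log L)$ bits~\cite{GS}. This is $\Omega(s\log n)$.

Now let $s^C\le n<2^{s/100}$. Take $e=2\lfloor(\log n)/12\rfloor$, $w=\lfloor s/(2e)\rfloor$, $j=\lfloor(\log n)/30\rfloor$, and $L$ as in Lemma~\ref{lem:pebble}. For $C\ge120$ we have $L\le n^{1/15}$, $L^2\le q\le n^{1/6}$, and $n_0\le n$. Put $P=\lfloor wj/4\rfloor$ and $V=\{w+1,\dots,L-1\}$.

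Define a linear functional $E$ on real multilinear polynomials in $(\zeta_t)_{t\in V}$. It maps $\prod_{t\in U}\zeta_t$ to $1$ if the configuration $U$ is reachable with at most $P$ pebbles, and to $0$ otherwise. Consider the matrix indexed by $x,y\in[q]^V$ with entries
\[
\mathcal M(x,y)=E\Big[\prod_{t\in V}\big([x_t=y_t]+\zeta_t-1\big)\Big].
\]
It is the identity plus a linear combination of tensor products, each with an all-one factor. Hence it is the identity on the tensor power of the sum-zero subspace, and its rank is at least $(q-1)^{|V|}\ge q^{|V|}/2$.

The protocol partitions $\mathcal M$ into at most $2^D$ rectangles, each with a fixed conflict $t$. On such a rectangle, the factors for $t-w,t-1,t$ become $\zeta_{t-w}\zeta_{t-1}(\zeta_t-1)$, with positions outside $V$ omitted. The functional $E$ vanishes on this product times any monomial in at most $P-3$ other variables. For $t<L$ this holds because the move at $t$ is legal in both directions. For $t=L$ it is Lemma~\ref{lem:pebble}.

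Expand the remaining factors, treating $\zeta_t-1$ as one summand. Only terms that omit $i\ge P-2$ of the equality tests survive, and such a term has rank at most $q^{|V|-i}$. So the rectangle has rank at most
\[
\sum_{i\ge P-2}L^iq^{|V|-i}\le2q^{|V|}L^{-(P-2)}.
\]
Rank is subadditive. Therefore $D\ge(P-2)\log L-2=\Omega(wj^2)=\Omega(s\log n)$.
\end{proof}

\section{Proving the Size-Depth Trade-off}\label{sec:c}

\paragraph{Intuition.}
A node that separates $\alpha(x)$ from $\beta(y,h)$, and does not yet know the conflict, must know a frontier on which $x$ and $y$ agree. At an output, this frontier is the name. If it advances only a little along each wire, the circuit is deep. A long jump requires a wire that knows two frontiers, and a given wire does so for only about a $q^{-2w}\approx4^{-s}$ fraction of all $y$. We show that a typical $y$ needs such an event in each of about $L/D$ disjoint windows.

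\paragraph{Parameters.}
We use all $q^w$ path functions, with
\begin{gather*}
e=2\lceil\sqrt{s\log s}\,\rceil,\qquad w=\lfloor s/e\rfloor-5,\qquad L=q^w,\\
\gamma=s^3,\qquad Q=12w,\qquad B=2(4\gamma)^Q,\qquad\Delta=4w^2Q,\qquad K=4B\Delta .
\end{gather*}
Since $q\ge2^e/(e+1)$, we have $L=2^{s-\BO(\sqrt{s\log s})}$. The numbers $q,B,\Delta,K$ are all at most $2^{\BO(\sqrt{s\log s})}$, and $q\ge4\gamma^2$.

Fix a monotone circuit for the path functions with $N\le q^{3w}$ nodes and depth at most $D\le L/(20K\Delta)$. The functions are distinct, so $N\ge q^w$. Let $d(g)$ be the depth of the subcircuit computing $g$.

Cut $(w,L]$ into as many \emph{windows} as fit. A window consists of $2D+4$ \emph{blocks} of length $K\Delta$, numbered from $0$. There are $\Omega(L/(DK\Delta))$ windows.

\subsection{Searching for a Frontier}

Let $\cH\subseteq[q]^U$ be a family of assignments to some $U\subseteq[L]$. Call $\cH$ \emph{free} if, with probability at least $1-2^{-10s}$, a uniform $y$ differs from some member of $\cH$ at every position of $U$. A \emph{cover} of $\cH$ is a list of partial assignments $G$ such that each member of $\cH$ extends one of them and $\sum_G\gamma^{-|G|}\le1/2$.

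\begin{lemma}\label{lem:cover}
Every family that is not free has a cover.
\end{lemma}
\begin{proof}
The theorem of Park and Pham~\cite{PP} states the following. Let $\cH$ be a family of sets of size at most $L$. Suppose there is no list of sets $G$ with $\sum_Gp^{|G|}\le1/2$ such that every member of $\cH$ contains one of them. Then a random set that includes each point independently with probability $\BO(p\log L)$ contains a member of $\cH$ with probability at least $1/2$.

View assignments as subsets of $U\times[q]$, and suppose there is no cover. Take $p=1/\gamma$. The union of $10s+1$ independent random sets as above has density $\BO(1/s)$. So a random set $W$ of density $1/2$ contains a member of $\cH$, except with probability $2^{-10s-1}$. Choose $y_t$ uniformly among the values $i$ with $(t,i)\notin W$, or uniformly in $[q]$ if there are none. By symmetry $y$ is uniform. It avoids $W$ except with probability at most $L2^{-q}\le2^{-10s-1}$. Hence $\cH$ is free.
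\end{proof}

Fix a cover for every family that is not free. We process the nodes in topological order, inputs first. For each node $g$ we define a set $X_g$, its searches, and its exceptions. Let
\[
X_g=\{x\in[q]^L:\ g(\alpha(x))=1,\text{ and $x$ is not an exception of an earlier node}\}.
\]

\begin{definition}[Search]
A search of $g$ has a \emph{start} $r$ and a \emph{horizon}. The \emph{global} search has start $0$ and horizon $L$. For each window and each \emph{offset} $j\in\{0,\dots,K-1\}$ there is a \emph{local} search. Its horizon is the last position of the window. Its start is $j\Delta$ plus the last position of block $D+1+d(g)$.

A \emph{run} on a string $y$ maintains a partial assignment $\rho$ up to the horizon, a set $A$ of assigned positions, and a number $r^*$. To \emph{read} $t$ means to set $\rho_t=y_t$, unless $t$ is already assigned. Initially we read $1,\dots,r$ and put $A=\emptyset$, $r^*=r$. Then we repeatedly apply the first applicable rule.
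\begin{enumerate}
\item If $A$ contains a frontier, stop. The last position of its leftmost frontier is the \emph{location} of the run.
\item If the closure rule can add a position up to the horizon to $A$, add the first such position and read it.
\item If the search is local and a position in $(r^*,r^*+w]$ is assigned, read $r^*+1$ and increment $r^*$.
\item Restrict the strings of $X_g$ that extend $\rho$ to the unassigned positions up to the horizon. If the resulting family is free, stop with \emph{success}. Otherwise choose a member $G$ of its cover and add $G$ to $\rho$. The positions of $G$ are called \emph{seeds}. Choose a subset of them, the \emph{tested} seeds, and add it to $A$.
\end{enumerate}
\end{definition}

A choice in Rule~4 is described by $|G|$, the index of $G$ among the fewer than $\gamma^{|G|}$ members of that size, and a subset of $[|G|]$. A list of such descriptions is an \emph{advice}. A run also stops if its advice is exhausted or names a nonexistent member.

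An advice, or a run following it, is \emph{short} if it specifies at most $Q$ seeds. There are at most $\sum_{i\le Q}(4\gamma)^i\le B$ short advices. In a short run, $|A|\le wQ$ by Observation~\ref{obs:closure}, so Rules~2 and~4 assign at most $2wQ$ positions. Each of these triggers Rule~3 at most $w$ times. Thus
\begin{equation}\label{eq:few}
\text{a short run assigns fewer than $\Delta$ positions beyond its start.}
\end{equation}

Given $g$ and an offset, call a window \emph{constrained for $y$} if the corresponding local search on $y$ does not succeed immediately. This depends only on $y_1,\dots,y_r$, where $r$ is the start.

\begin{definition}[Exception]
A string $x\in X_g$ is an \emph{exception} of $g$ if one of the following holds.
\begin{enumerate}[(i)]
\item Some run of a search of $g$ on $x$ chooses more than $Q$ seeds, all with the values they have in $x$.
\item For some offset, more than $Q$ windows are constrained for $x$.
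\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:typical}
At least half of all $y\in[q]^L$ are \emph{typical}, meaning that:
\begin{enumerate}[(i)]
\item for each $t\in(w,L]$, some $x$ that is not an exception of any node agrees with $y$ exactly on $[t-1]$;
\item whenever a short run on $y$ succeeds, its free family has a member that differs from $y$ everywhere.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x$ be uniform and fix a search. Give a run with $i$ seeds weight $(q/(2\gamma))^i$ if all its seeds agree with $x$, and weight $0$ otherwise. Given the past, a choice $G$ agrees with $x$ with probability $q^{-|G|}$, and it has $2^{|G|}$ subsets. So each further choice multiplies the expected total weight by at most $\sum_G\gamma^{-|G|}\le1/2$. The expected total weight of runs with at least one choice is therefore at most $1$. By Markov's inequality, this search makes $x$ an exception of the first kind with probability at most $(2\gamma/q)^Q$.

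If $x\in X_g$, then in every constrained window $x$ extends a member of the cover. Given $x$ up to the start, this has probability at most $\sum_Gq^{-|G|}\le\gamma/q$. So a given offset makes $x$ an exception of the second kind with probability at most $(\gamma/q)^Q$.

Each node has at most $L$ searches and $L$ offsets. Hence the exceptions have total density at most $2NLq^{-Q/2}\le2q^{-2w}$. If $y$ is uniform and $x$ is a random string agreeing with it exactly on $[t-1]$, then $x$ is uniform. So~(i) fails with probability at most $2Lq^{-2w}<1/4$.

For a fixed search and advice, the run reads $y$ only at assigned positions. The other positions remain uniform. So~(ii) fails with probability at most $NLB\,2^{-10s}<1/4$.
\end{proof}

\subsection{Two Frontiers Are Rare}

A run on $y$ is \emph{valid} if it is short, stops with a frontier, and agrees with $y$ on all tested seeds. For uniformity, give each output $f_a$ a dummy parent. Its only global run chooses $a$ as tested seeds on $[w]$, and has location $w$.

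\begin{definition}[Jump]
A window has a \emph{jump} for $y$ if there are two valid runs on $y$ with locations $p$ and $p'$, where $p'$ is in the window and $p'>p+\Delta$, of one of the following kinds.
\begin{enumerate}[(i)]
\item The first is a global run of a gate or dummy, and the second is a global run of one of its children.
\item The first is a global run of a node, and the second is a local run of the same node in this window. The window is among the first $Q$ that are constrained for $y$ at that offset.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:rare}
For uniform $y$, the expected number of windows with a jump is at most $N(3+KQ)B^2q^{-2w}$.
\end{lemma}
\begin{proof}
For kind~(i), fix the parent, the child, and both advices. There are at most $3NB^2$ possibilities. For kind~(ii), fix the node, the offset, a number $i\le Q$, and both advices. There are at most $NKQB^2$ possibilities. For any $y$, each possibility accounts for at most one window. We show that it does so with probability at most $q^{-2w}$.

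Expose $y$ gradually. Perform the first run, exposing positions when they are read and tested seeds when they are chosen. For kind~(ii), next expose $y$ from left to right, up to the start in the $i$-th constrained window. Then perform the second run. Call a tested seed \emph{fresh} if it was not exposed before. Given the past, a fresh seed agrees with $y$ with probability $1/q$. It suffices to show that a jump involves $2w$ fresh seeds.

Let $A_1,A_2$ be the final sets of the two runs. The $w$ chains from the first frontier end at distinct tested seeds of the first run. These are fresh and lie at positions at most $p$.

Each chain from the second frontier reaches a tested seed of the second run. If that seed is not fresh, it was exposed by the first run, and so lies in $A_1$. In this case continue the chain in $A_1$ to a fresh seed. The whole chain lies in $A_1\cup A_2$, which has at most $2wQ$ elements. So it ends beyond $p'-\Delta>p$. The $w$ chains lie in different residue classes modulo $w$, and give $w$ further fresh seeds.
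\end{proof}

\subsection{Every Window Needs a Jump}

Fix a typical $y$ and a window with last position $h$. A node \emph{rejects} if it is $0$ on $\beta(y,h)$. A \emph{fork at $t$}, where $t<h$, is a string that agrees with $y$ on $[t-1]$ and whose only conflict with $(y,h)$ is $t$.

\begin{lemma}\label{lem:fork}
Let $g$ reject. Consider its global search, or one of its local searches in this window, with start $r$. Suppose that $X_g$ contains forks at $K/2$ different positions beyond $r$, none an exception of $g$. Then either the search has a valid run with location in $(r,h)$, or it is local and $X_g$ contains a fork at a position in $(r,r+\Delta]$.
\end{lemma}
\begin{proof}
By~\eqref{eq:few}, the short runs on $y$ together assign fewer than $B\Delta<K/2$ positions beyond $r$. Pick one of the given forks $x$, at a position $t$ that no short run assigns.

Run the search on $y$ as follows. In Rule~4, choose a member of the cover that $x$ extends. Test exactly those seeds below $h$ at which $x$ and $y$ agree. We claim that throughout, the run is short, $x$ extends $\rho$, and $A$ consists of positions below $h$ at which $x$ and $y$ agree.

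A position added by Rule~2 is at most $h$ and has both predecessors in $A$. It is not $t$, so it is not a conflict. Hence it is below $h$, and $x$ and $y$ agree there. Rule~3 never reaches $t$, so it too reads only positions of agreement. The run is therefore also a run on $x$. As $x$ is not an exception, Rule~4 never takes the number of seeds above $Q$. This proves the claim.

If the run stops with a frontier, it is valid. Otherwise it succeeds. Since $y$ is typical, some $x'\in X_g$ extends $\rho$ and differs from $y$ at all unassigned positions up to the horizon. Below $h$, the strings $x'$ and $y$ agree exactly on $[r^*]\cup A$. No position with both predecessors in $A$ is a conflict of $x'$, because Rule~2 is exhausted.

For the global search $r^*=0$, so $x'$ has no conflict. This is impossible, since $g$ rejects and $g(\alpha(x'))=1$. For a local search, $(r^*,r^*+w]$ is unassigned, because Rule~3 is exhausted. Thus any position beyond $r^*+1$ whose predecessors both agree has both of them in $A$. So $x'$ is a fork at $r^*+1$, and $r^*+1\le r+\Delta$ by~\eqref{eq:few}.
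\end{proof}

\begin{lemma}\label{lem:walk}
For typical $y$, every window has a jump.
\end{lemma}
\begin{proof}
Suppose that the fixed window has none. We descend through the circuit, maintaining three properties of the current node $g$.
\begin{enumerate}[(1)]
\item The node $g$ rejects.
\item The set $X_g$ contains forks at $K/2$ different positions beyond block $D+2+d(g)$, none an exception of $g$.
\item The parent from which we came has a valid global run whose location precedes block $D-d(g)$.
\end{enumerate}
Start at the output $f_a$ with $a=y_1\dots y_w$, coming from its dummy parent. Typicality supplies the forks, in block $2D+3$.

Properties (1) and (2) cannot hold at an input. A constant separates no inputs, and the position of a variable would have to be a conflict of all these forks. So $g$ is a gate, and it suffices to show that we can always move to a child.

By Lemma~\ref{lem:fork}, $g$ has a valid global run with a location $p<h$. Since there is no jump of kind~(i), either $p$ precedes the window or it exceeds the parent's location by at most $\Delta$. In both cases $p$ precedes block $D+1-d(g)$.

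Consider any of the $K$ local searches of $g$ in this window. Its start $r$ exceeds $p+\Delta$. Suppose it has a valid run. Then the window is constrained for $y$. It is among the first $Q$ such windows, because a fork from~(2) agrees with $y$ up to $r$ and is not an exception. This is a jump of kind~(ii), which we excluded.

Lemma~\ref{lem:fork} therefore gives $K$ forks in $X_g$, at different positions of block $D+2+d(g)$. Each is accepted by a rejecting child of $g$, so one rejecting child $g'$ accepts at least half of them. They are not exceptions of any node before $g$. Hence they lie in $X_{g'}$ and are not exceptions of $g'$. As $d(g')<d(g)$, all three properties hold for $g'$. The descent never ends, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(c)]
If $D>L/(20K\Delta)=2^{s-\BO(\sqrt{s\log s})}$, the claim follows from part~(a). Otherwise apply Lemma~\ref{lem:embed}. This is possible because $(w+1)e+2\le s-7$ and, by~\eqref{eq:n0},
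\[
n_0=\BO(s^3q^3L)\le\BO(s^3)\,2^{s-2e}\le n .
\]
After deleting unused inputs, the resulting circuit has $N=\BO(Zs^3q^3L/n)$ nodes.

If $N\le q^{3w}$, Lemmas~\ref{lem:typical}, \ref{lem:rare}, and~\ref{lem:walk} give $N(3+KQ)B^2q^{-2w}=\Omega(L/(DK\Delta))$. Hence
\[
ND\ge Lq^{2w}\,2^{-\BO(\sqrt{s\log s})}.
\]
If $N>q^{3w}=Lq^{2w}$, this inequality is immediate. Substituting the bound on $N$, and $q^{2w}=4^s2^{-\BO(\sqrt{s\log s})}$, completes the proof.
\end{proof}

\section{Bound on $k$}\label{sec:k}

For small $k$, a much smaller family $\cF$ suffices. It comes from superimposed codes~\cite{KS}. Put $\theta=2^k$ and $\omega=\lceil3(\theta+1)^2\ln s\rceil$.

\begin{lemma}\label{lem:smallsel}
Some family of at most $2\omega^\theta$ sets has a selector of size $\BO(s\omega^\theta)$.
\end{lemma}
\begin{proof}
Let $R$ be a nonempty set of at most $\theta$ states and let $p\notin R$. A random set of density $1/(\theta+1)$ contains $p$ and avoids $R$ with probability more than $1/(3(\theta+1))$. There are at most $s^{\theta+1}$ pairs $(p,R)$. By a union bound, there are sets $W_1,\dots,W_\omega$ such that each pair is separated in this way by one of them.

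For a sequence $\pi$ of at most $\theta$ indices, let $A(\pi)$ be the union of the corresponding sets. These unions form $\cF$. Define $G_\pi=e_{A(\pi)}$ if $|\pi|=\theta$, and otherwise
\[
G_\pi=e_{A(\pi)}\vee\bigvee_{p\in S}\Big(v_p\wedge\bigwedge_{i:\,p\in W_i}G_{\pi i}\Big).
\]
The output is $G_\pi$ for the empty sequence, and the size is as claimed.

In case~(i) of the definition of a selector, downward induction shows $G_\pi=1$ whenever $|R\setminus A(\pi)|\le\theta-|\pi|$. Indeed, either $R\subseteq A(\pi)$, or the term of any $p\in R\setminus A(\pi)$ is $1$. In case~(ii), downward induction shows $G_\pi=0$ whenever $A(\pi)$ avoids $R$. Here $e_{A(\pi)}=0$, each $p\in R$ has $v_p=0$, and each $p\notin R$ lies in some $W_i$ that avoids $R$.
\end{proof}

To reduce the depth, we use that the unstable bits can split between subintervals only a few times. The case distinction over their positions is in the spirit of the $k$-bit construction in~\cite{IKL}.

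\begin{proof}[Proof of Theorem~\ref{thm:k}]
Use the selector of Lemma~\ref{lem:smallsel}. Let $d\ge1$ bound its depth, and put $a=2^d$. Cut the input into segments whose length, fixed below, depends only on $k$ and $s$. Within each segment, compute all prefix tables by Steps~1 and~2 with $b=1$. Once the tables of all prefixes ending at segment boundaries are known, one composition per position and Step~3 finish the circuit. These parts have the claimed size, and depth $\BO(\ell)+\BO_{k,s}(1)$.

Arrange the segments as leaves of a tree with $2$ to $a$ children per inner node and height $\BO(1+(\log n)/d)$. For every interval of consecutive siblings, compute an \emph{ordinary} table, which need only be correct if that interval is stable. To do so, extract the segments' Boolean transition matrices by applying selectors to unit vectors, multiply them along the tree, and take disjunctions over the sets in $\cF$. This adds depth $\BO(\log s\log n)+\BO_{k,s}(1)$.

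For $0\le i,j\le k$, an \emph{$(i,j)$-table} is $1$-complete on inputs with at most $i$ unstable bits and $0$-complete on inputs with at most $j$. The segments already have such tables. Consider an initial interval of the children of a node. For a set $U$ of these children, put $i_U=i$ if $|U|\le1$ and $i_U=i-1$ otherwise. Define $j_V$ likewise. Let $C_{U,V}$ be the composition of the $(i_U,j_V)$-tables of the children in $U\cup V$ and the ordinary tables of the remaining intervals. We claim that the entrywise expression
\[
\bigvee_{|U|\le i}\ \bigwedge_{|V|\le j}C_{U,V}
\]
is an $(i,j)$-table. If there are at most $i$ unstable bits, let $U$ be the set of children containing them. Each contains at most $i_U$, so by Lemma~\ref{lem:compose} every $C_{U,V}$ is $1$-complete. If there are at most $j$, choose $V$ in the same way. Then every $C_{U,V}$ is $0$-complete. The claim follows.

Arrange the disjunction and conjunctions so that the terms with $|U|,|V|\le1$ are at depth $\BO(\log a)$. These terms involve at most four compositions, so passing through one costs depth $\BO(d)$. Passing through any other term costs $\BO_{k,s}(1)$ and decreases $i+j$, which happens at most $2k$ times on a path. The total added depth is $\BO(\log n)+\BO_{k,s}(1)$.

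Finally, compute the prefixes from the root downward. The table of everything before a child is the composition of that for its parent with the $(k,k)$-table of its left siblings. This costs depth $d$ per level. Each tree node accounts for $\BO_{k,s}(1)$ gates, so for sufficiently long segments the tree adds only $\BO(n)$ gates. If there is just one segment, no tree is needed.
\end{proof}

\section{Conclusion}

Hazard-freeness turns the $s$ states of a transducer into about $s$ registers of a monotone program. This explains why the exponential overhead in~\cite{BLM} cannot be avoided. For binary machines and $n\ge2^s$, the optimal depth is $\Theta(s\log n)$, and the optimal size at depth $D$ is $(2^s+4^s/D)n$ up to a factor $2^{\BO(\sqrt{s\log s})}$.

Our bounds do not reduce this last factor to a polynomial, and they do not determine the trade-off for $n<2^s$ or for large alphabets. Moreover, the lower bounds use many unstable bits. Whether circuits of linear size need the doubly exponential dependence on $k$ in Theorem~\ref{thm:k} remains open.

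\end{document}
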